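\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pcdim}{\PP_C\text{-}\!\pd}
\newcommand{\icdim}{\I_C\text{-}\!\id}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{An elementary approach to $C$-projective dimension}
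\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a semidualizing module over an arbitrary commutative ring.
We give a short, self-contained proof of the theorem of Takahashi and
White that the three natural definitions of $C$-projective dimension
coincide. The proof needs no Auslander or Bass classes, and it replaces
the appeal to Gruson's theorem by an observation on adjoining one
element to a submodule. We also recover the dual theorem and the
comparison of relative with absolute cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

Semidualizing modules, which go back to Foxby~\cite{foxby},
Vasconcelos~\cite{vasconcelos} and Golod~\cite{golod}, generalize both
Grothendieck's dualizing modules and the free module of rank one. A
semidualizing module $C$ over a commutative ring $R$ has its own
homological algebra, in which the role of the projectives is played by
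the class $\PP_C$ of modules $C\otimes_RP$ with $P$ projective. The
resolutions in this theory, called \emph{proper}, become exact under
$\Hom_R(C,-)$ but may fail to be exact themselves. This leaves several
candidates for the $\PP_C$-projective dimension of a module. The main
theorem of Takahashi and White~\cite{tw} says that three of them,
(1)--(3) below, agree; their second theorem adds~(4). We reprove both in
Theorem~\ref{main}, with no finiteness condition on $R$ or $M$.

\begin{intthm}[Takahashi--White]\label{A}
For every $R$-module $M$, these four numbers coincide:
\begin{enumerate}[\quad\rm(1)]
\item the infimum of the lengths of the proper $\PP_C$-projective
resolutions of $M$;
\item the same infimum, taken over those resolutions whose augmented
complex is exact;
\item $\sup\{n\mid\ext^n_{\PP_C}(M,-)\neq0\}$;
\item $\pd_R(\Hom_R(C,M))$.
\end{enumerate}
\end{intthm}

Any proof of this theorem has to establish the implication
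\begin{equation}\tag{$\dagger$}\label{dagger}
\Hom_R(C,M)=0\implies M=0,
\end{equation}
since this is what the equality of (1) and (2) says about the zero
resolution. Over a noetherian ring, \eqref{dagger} follows easily from
the existence of associated primes. Holm and White~\cite[(3.6)]{hw}
obtain the general case from a theorem of Gruson, by way of
\cite[(4.3)]{vasconcelos} and a duality argument, and they comment that
this case appears to be substantially harder.

The original proof of Theorem~\ref{A} takes from \cite{hw} both
\eqref{dagger} and the fact that modules of finite projective dimension
lie in the Auslander class. It then reaches the exactness of bounded
proper resolutions through a study of the Bass class
\cite[(2.2)--(2.10)]{tw}. The closest work to ours is that of Bennis,
Garc\'{\i}a Rozas, Mao and Oyonarte~\cite[(2.5), (2.8)]{bgmo}, who prove
this exactness for self-orthogonal subcategories by a direct induction.
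They take \eqref{dagger} as a hypothesis, so for semidualizing modules it
must still be supplied from elsewhere. Over noetherian rings there is
also an approach through derived categories; see
\cite{christensen,totushek}.

Our main simplification is to remove Gruson's theorem. We derive
\eqref{dagger} from the following fact, whose proof uses only the
definition of a homomorphism: \emph{if a submodule $U$ has a nonzero map
to $M$, then so does $U+Rx$}. Two short steps then finish the theorem.
One is a descending induction, a condensed form of the one in
\cite{bgmo}, which gives $(1)=(2)$. The other is the adjunction of
\cite[(2.1), (4.1)]{tw}. Used at the outset, it constructs the proper
resolutions and gives $(1)=(4)=(3)$ without any knowledge of their
exactness. As in \cite[(3.1)]{tw}, we test the vanishing of cohomology
on a syzygy.

We claim no novelty for the nonvanishing statement itself. Results of
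this kind are the subject of Smith's paper~\cite{smith}, and
\eqref{dagger} can also be derived from McCoy's theorem on linear
systems, or by using injective hulls in the manner of
Eisenbud~\cite{eisenbud}. The argument below needs no determinants,
injective modules, prime ideals or localization.

Sections~\ref{sec:exact} and~\ref{sec:dim} contain the proof of
Theorem~\ref{A}. The last two sections are not needed for it. They show
that the same tools give the dual theorem and the other principal
results \cite[(2.8), (2.11), (4.2)]{tw}.

\section{Preliminaries}

We fix a commutative ring $R$. Modules, $\Hom$ and $\otimes$ are taken
over $R$ unless another ring is indicated. We use the conventions
$\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$, so the zero module
has dimension $-\infty$.

\begin{para}
The cycles, boundaries and homology of a complex $X$ in degree $i$ are
denoted $Z_i(X)$, $B_i(X)$ and $\HH_i(X)$. If $X$ is concentrated in
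nonnegative degrees, its \emph{length} is $\sup\{n\mid X_n\neq0\}$. Given
an augmentation $X_0\to M$, we write $X^+$ for the augmented complex,
with $M$ in degree $-1$.
\end{para}

\begin{para}
From now on $C$ is a \emph{semidualizing} module. This means that $C$ has
a resolution by finitely generated projective modules, the homothety
$R\to\Hom(C,C)$ is bijective, and $\ext_R^{\geq1}(C,C)=0$. Put
\[
M_*=\Hom(C,M)\qquad\text{and}\qquad
C^\perp=\{M\mid\ext_R^{\geq1}(C,M)=0\}.
\]
The unit and counit of the adjunction between $C\otimes-$ and $(-)_*$ are
denoted $\mu_M\colon M\to(C\otimes M)_*$ and
$\nu_M\colon C\otimes M_*\to M$.
\end{para}

\begin{para}\label{proj}
If $P$ is projective, then $\mu_P$ is bijective and
$C\otimes P\in C^\perp$. For $P=R$ this is part of the definition. Both
properties pass to direct summands. They also pass to direct sums,
because the given resolution of $C$ shows that each $\ext^i_R(C,-)$ with
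$i\geq0$ commutes with direct sums.
\end{para}

\begin{para}
A \emph{proper $\PP_C$-projective resolution} of $M$ is a complex $X$ of
modules in $\PP_C$, concentrated in nonnegative degrees, with an
augmentation $X_0\to M$ such that $(X^+)_*$ is exact. By adjunction, it
is equivalent to ask that $\Hom(C\otimes Q,X^+)$ be exact for every
projective $Q$. One sets
\[
\ext^n_{\PP_C}(M,N)=\HH^n\Hom(X,N).
\]
The usual comparison argument shows that this does not depend on $X$.
The number (1) of Theorem~\ref{A} is denoted $\pcdim_R(M)$.
\end{para}

\section{Nonzero homomorphisms and exactness}\label{sec:exact}

In this section we show that $(-)_*$ detects zero modules, and hence
detects exactness of suitable complexes. The first lemma is the
substitute for Gruson's theorem.

\begin{lem}\label{adjoin}
Let $U\subseteq V$ be modules with $V/U$ finitely generated. If
$\Hom(U,M)\neq0$, then $\Hom(V,M)\neq0$.
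\end{lem}

\begin{proof}
Adjoining one generator at a time, we may assume that $V=U+Rx$. Let
$f\colon U\to M$ be nonzero. If $f$ vanishes on $U\cap Rx$, then
$u+ax\mapsto f(u)$ is a well-defined extension of $f$ to $V$. Otherwise,
choose $a\in R$ with $ax\in U$ and $f(ax)\neq0$. Then $aV\subseteq U$,
and $v\mapsto f(av)$ is a nonzero homomorphism $V\to M$.
\end{proof}

\begin{cor}\label{faithful}
If $M\neq0$, then $M_*\neq0$.
\end{cor}

\begin{proof}
Let $c_1,\dots,c_r$ generate $C$. Since $C$ has zero annihilator,
$a\mapsto(ac_1,\dots,ac_r)$ embeds $R$ in $C^r$. As $\Hom(R,M)\neq0$,
Lemma~\ref{adjoin} gives $(M_*)^r\cong\Hom(C^r,M)\neq0$.
\end{proof}

We now pass from modules to complexes; compare
\cite[(2.5), (2.8)]{bgmo}.

\begin{prop}\label{exact}
Let $s$ be an integer, and let $X$ be a complex with $X_i=0$ for $i\gg0$
and $X_i\in C^\perp$ for $i>s$. If one of $X$ and $X_*$ is exact in all
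degrees $\geq s$, then so is the other, and $Z_s(X)\in C^\perp$.
\end{prop}

\begin{proof}
Write $Z_i=Z_i(X)$ and $B_i=B_i(X)$. We use descending induction,
starting from $Z_i=0$ for $i\gg0$. Suppose that $i\geq s$ and
$Z_{i+1}\in C^\perp$, and consider the exact sequences
\[
0\to Z_{i+1}\to X_{i+1}\to B_i\to0,\qquad
0\to B_i\to Z_i\to\HH_i(X)\to0.
\]
The first gives $B_i\in C^\perp$. Thus both stay exact under $(-)_*$, and
so $\HH_i(X_*)\cong\HH_i(X)_*$. By the hypothesis and
Corollary~\ref{faithful}, both $\HH_i(X)$ and $\HH_i(X_*)$ vanish. Hence
$Z_i=B_i\in C^\perp$, and the induction continues.
\end{proof}

\section{Relative dimension and relative cohomology}\label{sec:dim}

Adjunction translates between proper resolutions of $M$ and projective
resolutions of $M_*$. In particular, it shows that proper resolutions
exist.

\begin{lem}\label{translate}
Let $M$ and $N$ be modules.
\begin{enumerate}[\quad\rm(a)]
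\item If $X$ is a proper $\PP_C$-projective resolution of $M$, then $X_*$
is a projective resolution of $M_*$.
\item If $P$ is a projective resolution of $M_*$, then $X=C\otimes P$ is a
proper $\PP_C$-projective resolution of $M$, with $(X^+)_*\cong P^+$.
\item $\ext^n_{\PP_C}(M,N)\cong\ext^n_R(M_*,N_*)$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because each $(X_i)_*$ is projective by~\ref{proj}. For
(b), augment $X$ by the map $C\otimes P_0\to M$ adjoint to $P_0\to M_*$.
The maps $\mu_{P_i}$ and the identity of $M_*$ form a chain map
$P^+\to(X^+)_*$, which is an isomorphism by~\ref{proj}. For (c), take
cohomology in $\Hom(C\otimes P,N)\cong\Hom(P,N_*)$.
\end{proof}

Here is Theorem~\ref{A}, together with the fact that vanishing in a
single degree suffices to bound the dimension.

\begin{thm}\label{main}
Let $M$ be a module and set $p=\pd_R(M_*)$. The numbers {\rm(1)},
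{\rm(2)} and {\rm(3)} of Theorem~\ref{A} all equal $p$. Moreover, for
each $n\geq0$, one has $\ext^n_{\PP_C}(M,-)=0$ if and only if $p<n$.
\end{thm}

\begin{proof}
Neither $(-)_*$ nor $C\otimes-$ increases the length of a complex, so
$(1)=p$ by Lemma~\ref{translate}(a,b).

If $X$ is a proper resolution of finite length, then $X^+$ is exact,
by~\ref{proj} and Proposition~\ref{exact} with $s=-1$. If $M$ has no such
resolution, then (1) and (2) are both $\infty$. In either case $(1)=(2)$.

It remains to prove the last assertion, which gives $(3)=p$. If $p<n$,
then $\ext^n_{\PP_C}(M,-)=0$ by Lemma~\ref{translate}(c). Conversely,
suppose that this functor vanishes. Take $P$ and $X$ as in
Lemma~\ref{translate}(b), and let $K_j=Z_{j-1}(P^+)$ be the $j$th syzygy
of $K_0=M_*$. The module $N=Z_{n-1}(X^+)$ satisfies $N_*\cong K_n$ by left
exactness, so
\[
\ext^n_R(M_*,K_n)\cong\ext^n_{\PP_C}(M,N)=0.
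\]
For $n=0$ this forces $M_*=0$. For $n\geq1$ it says that
$\ext^1_R(K_{n-1},K_n)=0$, so the sequence
$0\to K_n\to P_{n-1}\to K_{n-1}\to0$ splits and $K_{n-1}$ is projective.
In both cases $p<n$.
\end{proof}

\begin{rmk}
Proposition~\ref{exact} also shows that every exact sequence
\[
0\to C\otimes P_n\to\cdots\to C\otimes P_0\to M\to0
\]
with each $P_i$ projective is proper. Thus such a sequence exists
precisely when $\pcdim_R(M)\leq n$. This is the formulation in
\cite[(2.10)]{tw}.
\end{rmk}

\section{The dual theory}

The injective versions require no new idea. We first record the
counterparts of~\ref{proj} and Proposition~\ref{exact}. Set
$C^\top=\{M\mid\tor^R_{\geq1}(C,M)=0\}$.

\begin{para}\label{inj}
If $I$ is injective, then $\nu_I$ is bijective and $I_*\in C^\top$.
Indeed, let $F$ be a resolution of $C$ by finitely generated projectives.
The evaluation isomorphism $F\otimes I_*\cong\Hom(\Hom(F,C),I)$ yields
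\[
\tor_i^R(C,I_*)\cong\Hom(\ext^i_R(C,C),I).
\]
For $i=0$, the homothety identifies this map with $\nu_I$.
\end{para}

\begin{cor}\label{coexact}
Let $s$ be an integer, and let $Y$ be a cochain complex with $Y^i=0$ for
$i\gg0$ and $Y^i\in C^\top$ for $i>s$. If one of $Y$ and $C\otimes Y$ is
exact in all degrees $\geq s$, then so is the other, and
$\coker(Y^{s-1}\to Y^s)\in C^\top$.
\end{cor}

\begin{proof}
The functor $(-)^\vee=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ is exact
and detects zero modules, and there are natural isomorphisms
$\ext^i_R(C,N^\vee)\cong\tor_i^R(C,N)^\vee$ for $i\geq0$. Apply
Proposition~\ref{exact} to $Y^\vee$.
\end{proof}

Let $\I_C$ be the class of modules $I_*$ with $I$ injective. A complex
\[
Y^+=\quad 0\to M\to Y^0\to Y^1\to\cdots
\]
with $Y^i\in\I_C$ for $i\geq0$ is an \emph{augmented proper
$\I_C$-injective resolution} if $\Hom(Y^+,J_*)$ is exact for all
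injective $J$. By adjunction, this means that $C\otimes Y^+$ is exact.
The infimum of the lengths of such resolutions $Y$ is $\icdim_R(M)$, and
$\ext^n_{\I_C}(N,M)=\HH^n\Hom(N,Y)$.

\begin{thm}\label{dual}
Let $M$ and $N$ be modules, let $n\geq0$, and set $q=\id_R(C\otimes M)$.
\begin{enumerate}[\quad\rm(a)]
\item A bounded complex $0\to M\to Y^0\to Y^1\to\cdots$ with
$Y^i\in\I_C$ for $i\geq0$ is proper if and only if it is exact.
\item $\icdim_R(M)=q$ and
$\ext^n_{\I_C}(N,M)\cong\ext^n_R(C\otimes N,C\otimes M)$.
\item $\ext^n_{\I_C}(-,M)=0$ if and only if $q<n$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from~\ref{inj} and Corollary~\ref{coexact} with $s=-1$.

(b) If $Y$ is a proper resolution of $M$, then $C\otimes Y$ is an
injective resolution of $C\otimes M$ by~\ref{inj}. Conversely, given an
injective resolution $I$ of $C\otimes M$, augment $Y=I_*$ by the adjoint
of $C\otimes M\to I^0$. The maps $\nu_{I^i}$ give
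$C\otimes Y^+\cong I^+$, so $Y$ is proper. This proves the equality. The
isomorphism comes from $\Hom(N,I_*)\cong\Hom(C\otimes N,I)$.

(c) The ``if'' part follows from (b). For the converse, keep $I$ and $Y$
as above, and let $L^j$ be the $j$th cosyzygy of $L^0=C\otimes M$ in $I$.
Let $W$ be the cokernel of the differential of $Y^+$ from degree $n-2$ to
degree $n-1$. Right exactness gives $C\otimes W\cong L^n$, so
$\ext^n_R(L^n,L^0)=0$ by (b). If $n=0$, then $L^0=0$. If $n\geq1$, then
$\ext^1_R(L^n,L^{n-1})=0$, so $L^{n-1}$ is a summand of $I^{n-1}$. In both
cases $q<n$.
\end{proof}

\section{Consequences for Auslander and Bass classes}

The \emph{Auslander class} $\A_C$ consists of the modules $M\in C^\top$
such that $C\otimes M\in C^\perp$ and $\mu_M$ is bijective. The
\emph{Bass class} $\B_C$ consists of the modules $M\in C^\perp$ such that
$M_*\in C^\top$ and $\nu_M$ is bijective. The next result collects the
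facts \cite[(1.9), (2.8)]{tw} on which the original proof was built.

\begin{prop}\label{classes}
Let $M$ be a module.
\begin{enumerate}[\quad\rm(a)]
\item $M\in\B_C$ if and only if $M_*\in\A_C$.
\item $M\in\A_C$ if and only if $C\otimes M\in\B_C$.
\item If $\pd_R(M)<\infty$, then $M\in\A_C$. If $\id_R(M)<\infty$, then
$M\in\B_C$.
\end{enumerate}
\end{prop}

\begin{proof}
The composites $(\nu_M)_*\circ\mu_{M_*}$ and
$\nu_{C\otimes M}\circ(C\otimes\mu_M)$ are identity maps. With the
definitions, this gives the ``only if'' parts of (a) and (b).

If $M_*\in\A_C$, then $(\nu_M)_*$ is bijective and
$C\otimes M_*\in C^\perp$. Proposition~\ref{exact}, applied to
$0\to C\otimes M_*\to M\to0$ with $M$ in degree $s$, shows that $\nu_M$ is
bijective and $M\in C^\perp$. Hence $M\in\B_C$. Likewise, if
$C\otimes M\in\B_C$, then Corollary~\ref{coexact} applies to
$0\to M\to(C\otimes M)_*\to0$ and gives $M\in\A_C$.

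(c) Let $P$ be a bounded projective resolution of $M$. Since
$(C\otimes P)_*\cong P$, Proposition~\ref{exact} with $s=1$ gives
$M\in C^\top$. Thus $C\otimes P^+$ is exact. The same proposition with
$s=-1$ shows that $C\otimes M\in C^\perp$ and that $(C\otimes P^+)_*$ is
exact. As every $\mu_{P_i}$ is bijective, so is $\mu_M$. For a bounded
injective resolution $I$ of $M$, apply Corollary~\ref{coexact} in the same
way, first to $I_*$ and then to $(I^+)_*$.
\end{proof}

Together with Theorems~\ref{main} and~\ref{dual}, the following gives all
four equalities of \cite[(2.11)]{tw}.

\begin{cor}
Every module $M$ satisfies
\[
\pd_R(M)=\pcdim_R(C\otimes M)\qquad\text{and}\qquad
\id_R(M)=\icdim_R(M_*).
\]
\end{cor}

\begin{proof}
The right-hand sides equal $\pd_R((C\otimes M)_*)$ and
$\id_R(C\otimes M_*)$. If either side of the first equality is less than
$\infty$, then $M\in\A_C$ by Proposition~\ref{classes}, so
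$M\cong(C\otimes M)_*$. If either side of the second is less than
$\infty$, then $M\in\B_C$, so $M\cong C\otimes M_*$.
\end{proof}

We close with the comparison of relative and absolute cohomology from
\cite[(4.2)]{tw}.

\begin{prop}
Let $M$ and $N$ be modules, and let $n$ be an integer.
\begin{enumerate}[\quad\rm(a)]
\item If $M,N\in\B_C$, then $\ext^n_{\PP_C}(M,N)\cong\ext^n_R(M,N)$.
\item If $M,N\in\A_C$, then $\ext^n_{\I_C}(N,M)\cong\ext^n_R(N,M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X=C\otimes P$ be as in Lemma~\ref{translate}(b). Since
$M_*\in C^\top$ and $\nu_M$ is bijective, $X^+$ is exact. Each $X_i$ is a
summand of a direct sum of copies of $C$, so $\ext_R^{\geq1}(X_i,N)=0$.
Thus $X$ is a $\Hom(-,N)$-acyclic resolution of $M$, and it computes
$\ext_R^n(M,N)$.

(b) Let $Y=I_*$ be as in the proof of Theorem~\ref{dual}. Since
$M\in\A_C$, the complex $Y^+$ is exact. For $j\geq1$ one has
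$\ext^j_R(N,Y^i)\cong\Hom(\tor_j^R(C,N),I^i)=0$. Hence $Y$ computes
$\ext_R^n(N,M)$.
\end{proof}

\end{document}
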